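\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb{R}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cU{\mathcal{U}}
\def\jx{\langle x\rangle}
\def\eps{\varepsilon}

\begin{document}
\title[Concave nonlocal parabolic equations]{Failure of the interior Evans--Krylov theorem for nonlocal parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that bounded solutions of concave nonlocal parabolic equations of order $\sigma\in(1,2)$ need not be classical. This happens in every dimension, for the minimum of finitely many constant coefficient operators with smooth symmetric kernels. The solution can be given any slowly varying modulus of continuity which violates the Dini condition. If the kernels depend measurably on time, solutions need not be $C^{1,\alpha}$, for any prescribed $\alpha>0$. For $\sigma\le1$, in contrast, we prove Dini estimates which require neither concavity nor regularity in time.
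\end{abstract}
\maketitle

\section{Introduction and main results}

This paper is about the role of the time variable in the regularity theory of concave nonlocal parabolic equations. Dong, Jin, and Zhang \cite{DJZ} proved a $C^\sigma$ estimate for such equations when the coefficients, and the solution itself in the whole space, are Dini continuous in both $x$ and $t$. For linear equations they needed no regularity in $t$. We determine whether the nonlinear theory can also do without it. It can when $\sigma\le1$. When $\sigma\in(1,2)$ it cannot, even if the coefficients are constant.

For second-order equations, the theorem of Evans \cite{Ev} and Krylov \cite{Kr} is purely interior: every bounded solution of a concave uniformly elliptic or parabolic equation with constant coefficients is classical. Concavity cannot be dropped \cite{NV}. Caffarelli and Silvestre \cite{CS11} proved the same interior statement for nonlocal elliptic equations with smooth kernels. Serra \cite{Se2} treated rough kernels with H\"older continuous exterior data, and showed that for rough kernels bounded data do not give a $C^{\sigma+\alpha}$ estimate.

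In the parabolic case, Chang-Lara and D\'avila \cite{CD16b} obtained the $C^{\sigma+\alpha}$ estimate for smooth kernels under the extra assumption that the exterior data are Lipschitz in time. The assumption was weakened to H\"older continuity by Chang-Lara and Kriventsov \cite{CK} and by Dong and Zhang \cite{DZ}, who also allowed rough kernels, and Dini continuity was reached in \cite{DJZ}. Some assumption is needed for the continuity of $\partial_tu$, since a jump of the exterior data makes $\partial_tu$ jump even for the fractional heat equation \cite{CD14}. That example, however, is smooth in $x$ and Lipschitz in $t$. It leaves open whether bounded solutions of concave equations are $C^{\sigma+\alpha}$ in $x$, or at least regular enough for the integrals in the equation to converge. The related question of Lipschitz continuity in time was raised in \cite{CK}.

The operators in this paper have the form
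\begin{equation}\label{eq:L}
Lu=\int_{\bR^d}\delta u(t,x,y)K(t,x,y)\,dy,\qquad K=a(t,x,y)|y|^{-d-\sigma},\qquad 0<\lambda\le a\le\Lambda,
\end{equation}
where
\[
\delta u(t,x,y)=u(t,x+y)-u(t,x)-y\cdot Du(t,x)\big(\chi_{\sigma>1}+\chi_{\sigma=1}\chi_{B_1}(y)\big).
\]
We call $K=K(y)$ a \emph{smooth kernel} if it is even and
\begin{equation}\label{eq:smooth}
K(y)\ge\lambda|y|^{-d-\sigma},\qquad |D^nK(y)|\le\Lambda_n|y|^{-d-\sigma-n}\quad\text{for all }n\ge0 .
\end{equation}
A modulus is a positive nondecreasing function $\omega$ with $\omega(0+)=0$. It is \emph{Dini} if $\int_0^1\omega(r)r^{-1}dr<\infty$, and \emph{slowly varying} if $\omega(r/2)/\omega(r)\to1$ as $r\to0$. For instance, $1/\log(e/r)$ is slowly varying and is not Dini. We write $Q_r=(-r^\sigma,0]\times B_r$.

\begin{theorem}\label{thm1}
Let $d\ge1$ and $\sigma\in(1,2)$. There are finitely many operators $L_0,\dots,L_{m-1}$ with smooth kernels, independent of $t$ and $x$, with the following property. For every slowly varying modulus $\omega$ which is not Dini, there is a bounded function $u$ on $[-1,0]\times\bR^d$ such that
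\begin{equation}\label{eq:mod}
|u(t,x)-u(t',x')|\le|x-x'|+\omega(|t-t'|^{1/\sigma}),
\end{equation}
$u$ is a classical solution of
\begin{equation}\label{eq:main}
\partial_tu=\min_{0\le j<m}L_ju
\end{equation}
in $(-1,0)\times B_1$, and
\begin{equation}\label{eq:blow}
(-\Delta)^{\sigma/2}u(0,0)=+\infty,\qquad \lim_{(t,x)\to(0,0),\ t<0}\partial_tu(t,x)=-\infty .
\end{equation}
In particular, $u$ is a viscosity solution in $Q_1$ which is not classical, and $u(0,\cdot)$ is not $C^{\sigma+\alpha}$ near the origin for any $\alpha>0$.
\end{theorem}

Thus the theorem of \cite{CS11} has no parabolic counterpart for $\sigma\in(1,2)$. If $\omega$ is Dini, then \cite[Theorem 1.1]{DJZ} bounds $\partial_tu$ near the origin for every bounded classical solution of \eqref{eq:main} satisfying \eqref{eq:mod}. Among slowly varying moduli, the Dini condition in time is therefore necessary and sufficient.

We next allow the kernels to depend measurably on $t$. Linear equations of this kind satisfy the full Dini and Schauder estimates in $x$ \cite[Theorems 1.5 and 1.6]{DJZ}. For concave equations these estimates fail by a power.

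\begin{theorem}\label{thm2}
Let $d\ge1$, $\sigma\in(1,2)$, and $\alpha_0\in(0,1)$. There are two kernels $K_1(t,y)$ and $K_2(t,y)$, measurable in $t$, even in $y$, and satisfying \eqref{eq:smooth} uniformly in $t$, and a bounded continuous function $u$ on $[-1,0]\times\bR^d$ with smooth initial data, such that
\[
\partial_tu=\min\{L_1u,L_2u\}\quad\text{in }(-1,0)\times\bR^d
\]
in the classical sense, except at a sequence of times increasing to $0$, and $u(0,\cdot)$ is not $C^{1,\alpha_0}$ in any neighborhood of the origin.
\end{theorem}

The H\"older estimate for difference quotients gives $u\in C_x^{1,\alpha}$, with $\alpha$ depending on the ellipticity constants, whether or not the equation is concave. By Theorem \ref{thm2}, concavity gives no exponent independent of these constants.

For $\sigma\le1$ that small gain already exceeds the order of the equation, and no such examples exist. Consider the Isaacs equation
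\begin{equation}\label{eq:isaacs}
\partial_tu=\inf_{\beta}\sup_{\beta'}\big(L_{\beta\beta'}u+b_{\beta\beta'}\cdot Du+f_{\beta\beta'}\big)
\end{equation}
with operators as in \eqref{eq:L}. If $\sigma<1$ we require $b_{\beta\beta'}=0$. If $\sigma=1$ we require $\int_{\partial B_r}yK_{\beta\beta'}\,dS_y=0$ for all $r>0$. The coefficients are measurable in $t$ and $y$. Uniformly in the indices, which we omit, they satisfy
\begin{equation}\label{eq:dini}
\begin{cases}
\displaystyle\int_{B_{2r}\setminus B_r}|a(t,x,y)-a(t,x',y)|\,dy\le\Lambda r^d\omega_a(|x-x'|)\quad\text{for all }r>0,\\[2mm]
|b|\le N_0,\qquad|b(t,x)-b(t,x')|\le\omega_b(|x-x'|),\\
|f|\le N_f,\qquad|f(t,x)-f(t,x')|\le\omega_f(|x-x'|)
\end{cases}
\end{equation}
in $Q_1$, with Dini moduli $\omega_a,\omega_b,\omega_f$.

\begin{theorem}\label{thm3}
Let $\sigma\in(0,1]$ and assume \eqref{eq:dini}. Let $u$ be bounded in $(-1,0]\times\bR^d$, with a Dini modulus of continuity $\omega_u$ in $x$. Suppose that in $Q_1$ it is Lipschitz in $t$, is $C^{\sigma+\eps}$ in $x$ for some $\eps>0$, and satisfies \eqref{eq:isaacs} for a.e.\ $t$. Then
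\begin{equation}\label{eq:est}
\|\partial_tu\|_{L_\infty(Q_{1/2})}+[u]^x_{\sigma;Q_{1/2}}\le C\Big(\|u\|_{L_\infty}+N_f+\sum_{j=0}^\infty\big(\omega_u(2^{-j})+\omega_f(2^{-j})\big)\Big),
\end{equation}
where $C=C(d,\sigma,\lambda,\Lambda,N_0,\omega_a,\omega_b)$. If $\sigma=1$, then $Du$ is also uniformly continuous in $x$ in $Q_{1/2}$.
\end{theorem}

For $\sigma\le1$ this dispenses with three hypotheses of \cite[Theorem 1.1]{DJZ}: concavity, continuity in time, and the independence of the critical drift from the control.

\begin{remark}
The ratio $\Lambda/\lambda$ in Theorems \ref{thm1} and \ref{thm2} is large, and so is the number $m$, which depends only on $\sigma$. We do not determine the smallest possible values. The examples depend on one space variable.
\end{remark}

Both counterexamples come from one mechanism. Let $J$ be a zeroth-order operator with jumps of unit length. The term $N\max\{Ju,c(t)\}$ has a corner where $Ju=c(t)$, and $c(t)$ can be chosen so that this corner does not move. If $N$ is large, then in a very short time a smoothed corner of $u$ of unit width produces a new one of width $\rho\ll1$, whose strength is a small power of $\rho$. Repeating this step gives Theorem \ref{thm2}. Concatenating steps at shrinking scales is a familiar way to build counterexamples; see for example \cite{Mi}.

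Theorem \ref{thm1} needs three more ingredients. First, the operators $J$ for all scales are distributed among $m$ fixed kernels, and the exterior data select which kernels are active. Second, the Schauder estimate of \cite{DZ,DJZ} shows that the other scales do not interfere. Third, the differences $L_ju-L_0u$ must converge at the singular point although each $L_ju$ diverges, since the exterior data have to follow these differences. We achieve this by adjusting the position of each new corner.

Theorem \ref{thm3} combines the classical difference quotient argument \cite[Section 5.3]{CC} with dyadic series like those in \cite{DJZ}. Earlier $C^{1,\alpha}$ estimates without concavity are in \cite{CS09,Si,Kri,Se1,CD16a,SS}.

Section \ref{s2} collects notation and known estimates. Section \ref{s3} constructs a single corner, and Section \ref{s4} proves Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{s5}.

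\section{Preliminary}\label{s2}

We write $\jx=(1+|x|^2)^{1/2}$ and $\delta^2v(x,y)=v(x+y)+v(x-y)-2v(x)$. The seminorm of $C^{\nu/\sigma,\nu}_{t,x}(Q)$ is $[v]_{\nu/\sigma,\nu;Q}$. The supremum in $t$ of the $C^\nu$ seminorm in $x$ is $[v]^x_{\nu;Q}$; for $\nu=1$ we mean the Lipschitz seminorm.

Until Section \ref{s52} we take $d=1$ and $\sigma\in(1,2)$. We work with maxima instead of minima, which amounts to changing the sign of $u$. The following notation is fixed.
\begin{itemize}
\item $\gamma=\sigma/2$, so that $\sigma-1<\gamma<1$.
\item For an even kernel $\kappa\ge0$,
\[
L_\kappa v(x)=\frac12\int\delta^2v(x,y)\kappa(y)\,dy,\qquad[\kappa]=\int\min\{y^2,|y|\}\kappa(y)\,dy,\qquad\kappa^{r}(y)=r^{1+\sigma}\kappa(ry).
\]
\item $K_*=c_\sigma|y|^{-1-\sigma}$ is the kernel of $A=-(-\Delta)^{\sigma/2}$, and $P_t=e^{tA}$.
\item $\cK_M$ is the set of even kernels with $K_*\le K\le M|y|^{-1-\sigma}$, where $M\ge1$. It is invariant under $K\mapsto K^r$. We put $\cM^+v=\sup_{K\in\cK_M}L_Kv$.
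\item $\phi\in C_0^\infty(-1,1)$ is even and nonnegative with integral one, $\phi_r=r^{-1}\phi(\cdot/r)$, and
\[
J_rv=L_{\phi_r}v=\phi_r*v-v,\qquad J=J_1 .
\]
\item A function on $[0,t_1]\times\bR$ is \emph{regular} if it is continuous, uniformly Lipschitz in $x$, and, apart from finitely many times, $C^1$ in $t$ and locally $C^{\sigma+\eps}$ in $x$ for some $\eps>0$. Solutions are understood to be regular.
\end{itemize}

The kernel of $P_t$ is $p_t(x)=t^{-1/\sigma}p(t^{-1/\sigma}x)$, where $p$ is even and positive and $|p^{(n)}|\le C_n\jx^{-1-\sigma}$. Hence, if $|h(x)|\le a_1+a_2|x-\xi|^\gamma$, then
\begin{equation}\label{eq:P}
|\partial_x^nP_th(x)|\le C_nt^{-n/\sigma}\big(a_1+a_2(t^{1/\sigma}+|x-\xi|)^\gamma\big),\qquad n\ge0 .
\end{equation}
Note that $t^{-1/\sigma}$ is integrable at $0$. So if $g$ is bounded, continuous, and Lipschitz in $x$, then $V=\int_0^tP_{t-s}g(s)\,ds$ has a bounded second derivative in $x$ and solves $\partial_tV=AV+g$ classically.

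\begin{lemma}\label{lem:comp}
Let $D$ be regular, $D(0,\cdot)\le0$, and $\partial_tD\le\cM^+D+e(t)\jx$, where $e\ge0$ is integrable and has finitely many discontinuities. Then
\[
D(t,x)\le \exp(CMt)\jx\int_0^te(s)\,ds,\qquad C=C(\sigma).
\]
\end{lemma}
\begin{proof}
We have $\cM^+\jx^s\le CM$ for $s=1$ and for $s=(1+\sigma)/2$. Let $\Phi$ be the asserted bound plus $\eps(\jx^{(1+\sigma)/2}+2CMt)$. Then $D-\Phi$ attains its maximum in $x$. At a maximum point $\partial_t(D-\Phi)<0$, except at finitely many times. The continuous function $\max_x(D-\Phi)$ is therefore nonincreasing. Now let $\eps\to0$.
\end{proof}

We shall deal with equations
\begin{equation}\label{eq:bell}
\partial_tu=\max_j\big(L_ju+f_j(t)\big),\qquad L_j=L_{K_j},\quad K_j\in\cK_M,
\end{equation}
with finitely many $j$ and continuous $f_j$.

\begin{lemma}\label{lem:basic}
Let $u$ solve \eqref{eq:bell}, where the kernels may depend on $t$, with $u(0,\cdot)=u_0\in C_0^\infty$. Then $u$ is unique, $|\partial_xu|\le B:=\|u_0'\|_{L_\infty}$, and $\delta^2u(t,x,y)\ge-\|u_0''\|_{L_\infty}y^2$. For $0\le t-s\le1$,
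\[
|u(t,x)-u(s,x)|\le CBM(t-s)^{1/2}+\int_s^t\max_j|f_j| .
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:comp} with $e=0$. Translates of $u$ are solutions, which gives the gradient bound. The average of two translates is a supersolution, which gives the bound on $\delta^2u$. For the last bound, compare $u$ with
\[
\phi_h*u(s)\pm\Big(Bh+CBMh^{-1}(t-s)+\int_s^t\max_j|f_j|\Big)
\]
and then take $h=(t-s)^{1/2}$.
\end{proof}

The next estimate is the special case of \cite[Theorem 1.3]{DJZ} with no drift and constant kernels; see also \cite[Theorem 1.1]{DZ}.

\begin{proposition}\label{prop:sch}
There are $\nu\in(0,\min\{1/2,2-\sigma\})$ and $C$, depending only on $\sigma$ and $M$, with the following property. If $K_j\in\cK_M$ are independent of $t$, and $v\in C^{1+\nu/\sigma,\sigma+\nu}(Q_1)\cap C^{\nu/\sigma,\nu}((-1,0)\times\bR)$ satisfies $\partial_tv=\max_j(L_jv+h_j)$ in $Q_1$ with bounded $h_j$, then
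\[
[v]_{1+\nu/\sigma,\sigma+\nu;Q_{1/2}}\le C\|v\|_{\nu/\sigma,\nu;(-1,0)\times\bR}+C\max_j[h_j]_{\nu/\sigma,\nu;Q_1}.
\]
\end{proposition}

It will be important that this bound involves neither the number of kernels nor the size of the $h_j$.

\begin{lemma}\label{lem:exist}
If $K_j\in\cK_M$ are independent of $t$, $f_j$ are Lipschitz on $[0,t_1]$, and $u_0\in C_0^\infty$, then \eqref{eq:bell} has a solution with initial data $u_0$. It belongs to $C^{1+\nu/\sigma,\sigma+\nu}([t',t_1]\times\bR)$ for every $t'>0$.
\end{lemma}
\begin{proof}
Replace $K_j$ by $K_*+(K_j-K_*)\chi_{|y|>1/n}\in\cK_M$. The equation becomes $\partial_tu=Au+g$, where $g=\max_j(B_ju+f_j)$ and each $B_j$ is the convolution with a finite measure. Picard iteration gives a bounded solution $u^n$ which is Lipschitz in $x$. By the observation after \eqref{eq:P}, $\partial_x^2u^n$ and $\partial_tu^n$ are bounded. Interpolation shows that $Au^n$ lies in $C^{(2-\sigma)/2,2-\sigma}$, and hence so does $\partial_tu^n$. We may assume $\nu/\sigma\le(2-\sigma)/2$, since the cited estimate holds for all small exponents. Lemma \ref{lem:basic} and Proposition \ref{prop:sch} now give bounds independent of $n$, and a subsequence converges to the required solution.
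\end{proof}

The last lemma reduces Theorems \ref{thm1} and \ref{thm2} to the case $d=1$.

\begin{lemma}\label{lem:lift}
Let $K\ge K_*$ be a smooth kernel on $\bR$ and $d\ge2$. There is a smooth kernel on $\bR^d$, with constants controlled by those of $K$, whose operator acts on functions of $x_1$ as $L_K$.
\end{lemma}
\begin{proof}
Let $\psi\ge0$ be smooth and even, with integral one and support in the unit ball of $\bR^{d-1}$. Add $(K-K_*)(y_1)|y_1|^{1-d}\psi(y'/|y_1|)$ to the kernel of $-(-\Delta)^{\sigma/2}$ in $\bR^d$.
\end{proof}

\section{Formation of a corner}\label{s3}

Our model of a smoothed corner is $W=P_1(x_+)$. Thus $W'=P_1H$ with $H=\chi_{(0,\infty)}$, and $W''=p>0$. We treat two cases together:
\[
Gv\equiv1\quad\text{(for Theorem \ref{thm1})},\qquad Gv=J_2v\quad\text{(for Theorem \ref{thm2})}.
\]

The function $\Psi=JW/GW$ is smooth, positive, and even. It is not constant. In the first case this is because $JW\to0$ at infinity. In the second, $JW=cJ_2W$ would give $\hat\phi(\zeta)-1=c(\hat\phi(2\zeta)-1)$. This forces $c=1/4$ as $\zeta\to0$ and $c=1$ as $\zeta\to\infty$.

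We can therefore fix a compact interval $I$ on which $\Psi'>0$, and numbers $\Psi_*,\eps_1>0$ and $R\ge2$, such that
\[
\Psi(I)=[\Psi_*-2\eps_1,\Psi_*+2\eps_1],\qquad I\subset[-R+1,R-1].
\]
Suppose that
\begin{equation}\label{eq:near}
|v'-W'|\le3\eps_0\jx^\gamma .
\end{equation}
Then $Jv-JW$, $Gv-GW$, and their derivatives are $O(\eps_0)$ on $[-R,R]$. We fix $\eps_0\in(0,1/10)$ and $c_0>0$ so that \eqref{eq:near} implies
\begin{equation}\label{eq:c0}
Jv,\ Gv\ge c_0\ \text{ on }[-R,R],\qquad\Big|\frac{Jv}{Gv}-\Psi\Big|\le\frac{\eps_1}2\ \text{ and }\ \Big(\frac{Jv}{Gv}\Big)'\ge c_0\ \text{ on }I .
\end{equation}

Let $\cU$ be the set of Lipschitz functions $v\in C^1(\bR)\cap C^2([-R,R])$ such that
\[
|v'-W'|\le\eps_0\jx^\gamma\ \text{ on }\bR,\qquad|v''-W''|\le1\ \text{ on }[-R,R].
\]
None of our constants will depend on the Lipschitz constant of $v$. Multiplying $W$ by a cutoff function at a large scale, we see that $\cU$ contains an element of $C_0^\infty$.

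Fix $\alpha\in(0,\sigma-1]$. For small $\rho>0$ put
\begin{equation}\label{eq:par}
\tau=\rho^\sigma,\qquad N=\rho^{\alpha/2-\sigma},\qquad M=C_0N,\qquad\text{so that }N\tau=\rho^{\alpha/2}.
\end{equation}
Here $C_0=C_0(\sigma)$ is large enough for the kernels \eqref{eq:K} and \eqref{eq:K12} below. In what follows $C$ depends only on $\sigma$ and $\alpha$, while $C_\rho$ may also depend on $\rho$. We assume throughout that $\rho$ is small in terms of $\sigma$ and $\alpha$.

The number $L_\kappa v(0)$ is not bounded uniformly over $v\in\cU$. The first lemma shows that it suffices to subtract it.

\begin{lemma}\label{lem:key}
Let $U_0\in\cU$. Then
\begin{equation}\label{eq:d2}
|\delta^2U_0(x,y)-\delta^2U_0(0,y)|\le C\jx^\gamma|y| .
\end{equation}
If $|v-U_0-c|+|v''|\le B\jx^s$ for some constants $c\in\bR$, $B\ge1$, and $s\in[\gamma,1]$, then
\begin{equation}\label{eq:key}
|L_\kappa v(x)-L_\kappa U_0(0)|\le CB[\kappa]\jx^s .
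\end{equation}
\end{lemma}
\begin{proof}
We have $|U_0'|\le2\jx^\gamma$. If $|y|\le\jx$, each term on the left of \eqref{eq:d2} obeys the bound. If $|y|>\jx$, their difference is at most $C|x||y|^\gamma\le C\jx^\gamma|y|$.

For \eqref{eq:key}, use the bounds on $v''$ and $U_0''$ when $|y|\le1$. When $|y|>1$, use \eqref{eq:d2} and $|\delta^2(v-U_0)(x,y)|\le CB\jx^s|y|$.
\end{proof}

\begin{lemma}\label{lem:grad}
Let $U$ solve \eqref{eq:bell} on $[0,t_1]$, where $t_1\le2\tau$ and the kernels may depend on $t$. If $U(0,\cdot)\in\cU$, then $U(t,\cdot)$ satisfies \eqref{eq:near} for all $t\in[0,t_1]$.
\end{lemma}
\begin{proof}
For $h>0$ put $D=U(t,x+h)-U(t,x)$. Both $D$ and $-D$ are subsolutions of $\partial_t-\cM^+$. The functions $W'$ and $\jx^\gamma$ have bounded first and second derivatives, so Lemma \ref{lem:comp} gives
\[
\pm D\le\int_x^{x+h}\big(\pm W'(z)+\eps_0\langle z\rangle^\gamma\big)\,dz+CMht .
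\]
Divide by $h$, let $h\to0$, and use $Mt\le C\rho^{\alpha/2}$.
\end{proof}

\begin{proposition}\label{prop:model}
Let $U_0\in\cU$, $\xi\in I$, and $\eta\in[\rho^\alpha/2,\rho^\alpha]$. There are $\theta\in(0,\tau/4)$ and a solution $w$ on $[0,\tau]\times\bR$ of
\begin{equation}\label{eq:model}
\partial_tw=Aw+g,\qquad g=N\max\{Jw,\,c(t)Gw\}\chi_{t<\theta},\qquad c(t)=\frac{Jw(t,\xi)}{Gw(t,\xi)},
\end{equation}
with $w(0,\cdot)=U_0$ and the following properties.

(i) On $[0,\theta]$ the function $c$ is continuous and $0<c\le C$. Moreover $0\le g\le CN\jx^\gamma$, and for suitable constants $c_t$,
\[
|w(t,\cdot)-U_0-c_t|\le C\jx^\gamma,\qquad|\partial_x^2w|\le Ct^{-1/\sigma}\jx^\gamma .
\]

(ii) There is $\ell$ with $|\ell|\le C$ such that $\tilde w(x)=(\eta\rho)^{-1}\big(w(\tau,\xi+\rho x)-\ell\rho x\big)$ satisfies
\[
|\tilde w^{(n)}-W^{(n)}|\le\frac{\eps_0}{2\langle R\rangle}\jx^\gamma,\qquad n=1,2,3 .
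\]
In particular, $\tilde w\in\cU$.
\end{proposition}
\begin{proof}
The value $c(0)$ is determined by $U_0$. Put
\[
\mu_0=c(0)(GU_0)'(\xi),\qquad\mu=(JU_0)'(\xi)-\mu_0,\qquad\theta=\frac{\eta}{N\mu}.
\]
Since $\mu=GU_0\cdot(JU_0/GU_0)'$ at $\xi$, \eqref{eq:c0} gives $c_0^2\le\mu\le C$. Hence $N\theta\le C\eta$ and $\theta/\tau\le C\rho^{\alpha/2}$.

\emph{Step 1. Existence.} We look for $w=P_tU_0+V$. Let $X$ be the set of continuous functions $V$ on $[0,\theta]\times\bR$, Lipschitz in $x$, such that
\[
|V|,\ |\partial_xV|\le\min\{\eps_0\jx^\gamma,\|U_0'\|_{L_\infty}\}.
\]
It is complete for the norm $\|V\|=\sup|V|\jx^{-\gamma}$.

Since $W'$ and $\jx^\gamma$ are Lipschitz, $|P_tU_0'-W'|\le\eps_0\jx^\gamma+C\rho$. So $w(t,\cdot)$ satisfies \eqref{eq:near} whenever $V\in X$. By \eqref{eq:c0} and $\|U_0'\|_{L_\infty}\ge1/4$, the quantities in \eqref{eq:model} then obey $0<c\le C$ and
\[
|g|+|\partial_xg|\le CN\min\{\jx^\gamma,\|U_0'\|_{L_\infty}\},\qquad\|g[V_1]-g[V_2]\|\le CN\|V_1-V_2\| .
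\]
As $N\theta\le C\eta$, the map $V\mapsto\int_0^tP_{t-s}g(s)\,ds$ is a contraction of $X$ by \eqref{eq:P}. We extend its fixed point to $[0,\tau]$ by the same formula. Then
\begin{equation}\label{eq:V}
|V|+|\partial_xV|\le C\eta\jx^\gamma,\qquad|\partial_x^2V|\le CNt^{1-1/\sigma}\jx^\gamma .
\end{equation}
Assertion (i) follows from \eqref{eq:V}, \eqref{eq:P}, and \eqref{eq:d2} applied to $P_tU_0-U_0=\frac12\int\delta^2U_0\,p_t\,dy$.

\emph{Step 2. The corner of $g$.} Each of the functions $h=U_0'$, $JU_0$, $GU_0$, $(JU_0)'$, $(GU_0)'$ is bounded by $C\jx^\gamma$ and has Lipschitz constant at most $C$ on $[\xi-1,\xi+1]$. Therefore
\begin{equation}\label{eq:hol}
|h(x)-h(\xi)|\le C|x-\xi|^\gamma\quad\text{on }\bR .
\end{equation}
Let $E(x)=\eta+|x-\xi|^\gamma$, and note that $\rho^\gamma\le\eta$. For $t\le\theta$, \eqref{eq:P}, \eqref{eq:V}, and \eqref{eq:hol} give
\[
|\partial_xJw-(JU_0)'(\xi)|+|\partial_xGw-(GU_0)'(\xi)|\le CE,\qquad|c(t)-c(0)|\le C\eta .
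\]
The function $S=Jw-c(t)Gw$ thus satisfies $|\partial_xS-\mu|\le CE$, and $S(t,\xi)=0$ by the definition of $c$. On the interval where $CE<\mu$, it has the sign of $x-\xi$. Outside this interval $E$ is bounded below by a positive constant. Since $g=N(cGw+S_+)$, we conclude that for $t<\theta$ and a.e.\ $x\in\bR$,
\begin{equation}\label{eq:gx}
\big|\partial_xg-N\mu_0-N\mu H(x-\xi)\big|\le CNE(x).
\end{equation}

\emph{Step 3. The new profile.} Set $\ell=U_0'(\xi)+N\theta\mu_0$. We insert \eqref{eq:hol} and \eqref{eq:gx} into
\[
\partial_xw(\tau)=P_\tau U_0'+\int_0^\theta P_{\tau-s}\partial_xg(s)\,ds .
\]
Using \eqref{eq:P} and $N\mu\theta=\eta$, we obtain
\[
\tilde w'(x)=\frac1\theta\int_0^\theta P_{1-s/\tau}H(x)\,ds+\mathcal E(x),\qquad|\mathcal E^{(n)}|\le C(\rho^\gamma\eta^{-1}+\eta)\jx^\gamma,\quad n=0,1,2 .
\]
The first term differs from $W'$ by $O(\theta/\tau)$ in $C^2(\bR)$. Since $\gamma>\alpha$, all the errors tend to zero with $\rho$. This proves (ii).
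\end{proof}

\section{Concave equations with constant coefficients}\label{s4}

In this section $G\equiv1$, so that $c(t)=Jw(t,\xi)$ and $\Psi=JW$.

\subsection{One step with fixed kernels}
We show that \eqref{eq:model} can be imitated by an equation \eqref{eq:bell} whose kernels do not depend on time. Two indices $j_0\ne j_1$ are distinguished. Given $T>1$ and the objects of Proposition \ref{prop:model}, define on $[0,\tau]$
\begin{equation}\label{eq:Fstar}
(F^*_{j_0},F^*_{j_1})=\begin{cases}(Nc(t),\,NJU_0(0))&\text{for }t<\theta,\\(0,-T)&\text{for }t\ge\theta,\end{cases}\qquad F_j^*=-T\quad\text{for }j\ne j_0,j_1 .
\end{equation}
Put $\bar w=w-tAU_0(0)$. By Proposition \ref{prop:model} (i) and \eqref{eq:key},
\begin{equation}\label{eq:wt}
|\partial_t\bar w|\le C_\rho t^{-1/\sigma}\jx^\gamma .
\end{equation}
In particular $|c'|\le C_\rho t^{-1/\sigma}$. So the supremum and the total variation of each $F_j^*$ are at most $C_\rho+T$.

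\begin{proposition}\label{prop:step}
There is $T=T(\sigma,\alpha,\rho)$ with the following property. Let $K_j\in\cK_M$ be finitely many kernels with $|K_j'|\le M|y|^{-2-\sigma}$ and
\begin{equation}\label{eq:two}
K_{j_0}=K_*+\kappa_0,\qquad K_{j_1}=K_*+N\phi+\kappa_1,\qquad\kappa_i\ge0,\quad[\kappa_i]\le1/T .
\end{equation}
Let $U_0,\xi,\eta,\ell$ be as in Proposition \ref{prop:model}. Let $F_j$ be continuous functions with
\begin{equation}\label{eq:F}
F_j=F_j^*\ \text{ on }[\tau/2,\tau],\qquad\int_0^\tau\max_j|F_j-F_j^*|\,dt\le1/T .
\end{equation}
Suppose that $U\in C^{1+\nu/\sigma,\sigma+\nu}_{\rm loc}((0,\tau]\times\bR)$ solves
\begin{equation}\label{eq:U}
\partial_tU=\max_j\big(L_jU-L_jU_0(0)+F_j(t)\big),\qquad U(0,\cdot)=U_0 .
\end{equation}
Then $\tilde U(x)=(\eta\rho)^{-1}\big(U(\tau,\xi+\rho x)-\ell\rho x\big)$ belongs to $\cU$, and
\begin{equation}\label{eq:coarse}
|\delta^2U(\tau,\xi,y)-\delta^2U_0(0,y)|\le C|y|\quad\text{for all }y .
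\end{equation}
\end{proposition}
\begin{proof}
We may assume that $U_0(0)=0$. The constants below are independent of $T$ and of the number of kernels. By Lemma \ref{lem:grad},
\begin{equation}\label{eq:Ux}
|\partial_xU|\le2\jx^\gamma .
\end{equation}

\emph{Step 1. Uniform approximation.} Let $Y=C_\rho t^{-1/\sigma}\jx^\gamma$, and consider
\[
\big(L_jw-L_jU_0(0)+F_j^*\big)-\big(Aw-AU_0(0)\big).
\]
We estimate it with \eqref{eq:key} and \eqref{eq:two}. For $j=j_0$ it is within $Y/T$ of $F_{j_0}^*$. For $j=j_1$ and $t<\theta$ it is within $Y/T$ of $NJw$. In all other cases it is at most $Y-T$. Since $g\ge0$, its maximum over $j$ differs from $g$ by at most $Y/T+(Y-T)_+$.

Fix $q$ with $1<q<\min\{\sigma,1/\gamma\}$. Then $(Y-T)_+\le T^{1-q}Y^q$. Hence $\bar w$ satisfies \eqref{eq:U} up to an error bounded by $e(t)\jx$, where
\[
e=C_\rho T^{1-q}t^{-q/\sigma}+\max_j|F_j-F_j^*| .
\]
For large $T$, Lemma \ref{lem:comp} gives
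\begin{equation}\label{eq:close}
|U-\bar w|\le C_\rho T^{1-q}\jx\le\jx .
\end{equation}
By Proposition \ref{prop:model} (i), $U(\tau,\cdot)-U_0$ is therefore within $C\jx$ of a constant. Together with \eqref{eq:d2}, this proves \eqref{eq:coarse} for $|y|\ge1$. For $|y|<1$ it follows from \eqref{eq:Ux}.

\emph{Step 2. Continuity in time.} By \eqref{eq:wt} and \eqref{eq:close},
\begin{equation}\label{eq:UU0}
|U-U_0|\le C_\rho\jx .
\end{equation}
On $[\tau/2,\tau]$ we have $F_{j_0}=0$ and $F_j=-T$ for $j\ne j_0$. For $s$ in this interval and $h\in(0,1)$, the function $v=\phi_h*U(s,\cdot)$ satisfies $|v-U(s,\cdot)|\le Ch\jx$ and $|v''|\le Ch^{-1}\jx$. By \eqref{eq:key}, the right-hand side of \eqref{eq:U} evaluated at $v$ is bounded by $C_\rho h^{-1}\jx$. Apply Lemma \ref{lem:comp} to $\pm(U-v)-Ch\jx$ and choose $h=(t-s)^{1/2}$. This yields
\begin{equation}\label{eq:Ut}
|U(t,x)-U(s,x)|\le C_\rho(t-s)^{1/2}\jx,\qquad\tau/2\le s\le t\le\tau .
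\end{equation}

\emph{Step 3. Only one kernel is active at the end.} Let $\zeta\in C_0^\infty(-6R,6R)$ equal $1$ on $[-5R,5R]$. In $(\tau/2,\tau]\times(-4R,4R)$ we have $\partial_t(\zeta U)=\max_j(L_j(\zeta U)+h_j)$, where
\begin{equation}\label{eq:h}
h_j(t,x)=\text{constant}+\int(1-\zeta(z))U(t,z)K_j(z-x)\,dz .
\end{equation}
The $C^{1/2}$ seminorm of $h_j$ in $t$ is at most $C_\rho$ by \eqref{eq:Ut}. Moving the derivative onto $(1-\zeta)U$ and using \eqref{eq:Ux}, we also get $|\partial_xh_j|\le C_\rho$. After scaling and covering, Proposition \ref{prop:sch} gives
\begin{equation}\label{eq:Usch}
\|U\|_{1+\nu/\sigma,\sigma+\nu;\,[2\tau/3,\tau]\times[-3R-1,3R+1]}\le C_\rho .
\end{equation}

Now use \eqref{eq:Usch} for $|y|\le1$, and \eqref{eq:d2} and \eqref{eq:UU0} for $|y|>1$. We find that $|L_jU-L_jU_0(0)|\le C_\rho$ on $[2\tau/3,\tau]\times[-3R,3R]$ for every $j$. If $T>2C_\rho$, then on this set $U$ solves the linear equation $\partial_tU=L_{j_0}U-L_{j_0}U_0(0)$.

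\emph{Step 4. Approximation in $C^2$.} This time take $\zeta\in C_0^\infty(-3R,3R)$ equal to $1$ on $[-2R,2R]$. For $t>2\tau/3$ and $|x|<3R/2$ we have $\partial_t(\zeta U)=L_{j_0}(\zeta U)+h_{j_0}$, with $h_{j_0}$ as in \eqref{eq:h}.

By the bound on $K_{j_0}'$, the argument of Step 3 shows that $\partial_xh_{j_0}$ is $C^{1/2}$ in $t$ and Lipschitz in $x$, with constant $C_\rho$. By \eqref{eq:Usch} and interpolation, $\partial_x(\zeta U)$ is bounded in $C^{\nu/\sigma,\nu}$. We may thus apply Proposition \ref{prop:sch} to the difference quotients of $\zeta U$ in $x$, and obtain
\[
\|U(\tau,\cdot)\|_{C^{1+\sigma}([-R,R])}\le C_\rho .
\]
The same bound holds for $\bar w(\tau,\cdot)$ by Proposition \ref{prop:model} (ii) and \eqref{eq:close}.

Since $1+\sigma>2$, interpolation with \eqref{eq:close} shows that $U(\tau,\cdot)-\bar w(\tau,\cdot)$ is as small as we wish in $C^2([-R,R])$ once $T$ is large. We fix $T$ so that
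\[
|\tilde U'-\tilde w'|+|\tilde U''-\tilde w''|\le\eps_0/2\quad\text{for }|x|\le1/\rho .
\]
For $|x|>1/\rho$, \eqref{eq:Ux} gives $|\tilde U'-W'|\le C\eta^{-1}|\rho x|^\gamma\le\eps_0\jx^\gamma$. Together with Proposition \ref{prop:model} (ii), these bounds show that $\tilde U\in\cU$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Take $\alpha=\sigma-1$. We fix $\rho$ small and then $T$ as in Proposition \ref{prop:step}. We first construct a singular solution of \eqref{eq:bell} on the whole line, and afterwards produce the $f_j$ by exterior data.

\emph{Step 1. The kernels.} Let $m$ be a large even integer and $r_0\in(0,1)$ be small. Put $r_i=r_0\rho^i$ and $R_l=8^{l+1}$. Let $\zeta$ be smooth and even, with $0\le\zeta\le1$, with support in $\{1<|y|<8\}$, and equal to $1$ on $\{2\le|y|\le4\}$. Congruences are taken modulo $m$, and $\delta_{jl}$ is the Kronecker symbol. For $0\le j<m$ define
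\begin{equation}\label{eq:K}
\begin{gathered}
K_j=K_*+Z_j+N\sum_{i\ge0,\ i\equiv j}r_i^{-\sigma}\phi_{r_i},\\
Z_j(y)=c_\sigma\sum_{l=0}^{m-1}\zeta(y/R_l)\big((1+\delta_{jl})R_l^{-1-\sigma}-|y|^{-1-\sigma}\big)\ge0 .
\end{gathered}
\end{equation}
The terms $Z_j$ will be used in Step 5. These are smooth kernels. They satisfy $K_j\in\cK_M$ and $|K_j'|\le M|y|^{-2-\sigma}$, with $C_0$ independent of $\rho$, $m$, and $r_0$.

In $K_j^{r_k}$ the $i$th term of the sum becomes $Ns^{-\sigma}\phi_s$ with $s=\rho^{i-k}$. Moreover,
\[
[s^{-\sigma}\phi_s]\le\min\{s^{2-\sigma},s^{1-\sigma}\},\qquad[Z_j^{r_k}]\le Cr_0^{\sigma-1}.
\]
We fix $m$ so large and $r_0$ so small that, for every $k\ge0$, the kernels $K_j^{r_k}$ satisfy \eqref{eq:two} with $j_1\equiv k$ and $j_0\equiv k+m/2$. These choices do not involve $\omega$.

Now put $\omega_k=\omega(r_{\max\{k,k_1\}})$. If $k_1$ is large, the assumptions on $\omega$ give
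\begin{equation}\label{eq:om}
\omega_{k+1}\le\omega_k\le2\omega_{k+m},\qquad\omega_k\le\omega(r_k),\qquad\sum_k\omega_k=\infty .
\end{equation}

\emph{Step 2. The induction.} Let $t_0=z_0=0$ and $t_{k+1}=t_k+r_{k+1}^\sigma$. Choose $U_0^0\in\cU\cap C_0^\infty$, and set $u(0,x)=\omega_0r_0^\sigma U_0^0(x/r_0)$ and $f_j(0)=0$. We construct Lipschitz functions $f_j$ on $[0,t_k]$ and points $z_1,\dots,z_k$ by induction on $k$. Throughout, $u$ is the solution of \eqref{eq:bell} given by Lemma \ref{lem:exist}. Write
\[
X_i^k=Nr_i^{-\sigma}J_{r_i}u(t_k,z_k),\qquad d_j^k=(L_j-L_0)u(t_k,z_k),\qquad e_k=\sum_{0\le i\le k,\ i\equiv k}\big(X_i^{k+1}-N\Psi_*\omega_i\big),
\]
with $e_k=0$ for $k<0$. At stage $k$ we require:
\begin{itemize}
\item[(a)] $(\omega_kr_k^\sigma)^{-1}u(t_k,z_k+r_kx)$ differs from some $U_0^k\in\cU$ by an affine function;
\item[(b)] $|e_n|\le\eps_1N\omega_n$ for $0\le n<k$.
\end{itemize}

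Suppose that these hold. By \eqref{eq:om} we have $|e_{k-m}|\le2\eps_1N\omega_k$. We can therefore choose $\xi_k\in I$ with
\begin{equation}\label{eq:xi}
N\omega_k\big(\Psi(\xi_k)-\Psi_*\big)=-e_{k-m}.
\end{equation}
Set $z_{k+1}=z_k+r_k\xi_k$. Let $F_j^*$ be given by \eqref{eq:Fstar} for $U_0^k$, $\xi_k$, and $\eta=\rho^{\sigma-1}\omega_{k+1}/\omega_k$, with $j_0,j_1$ as in Step 1.

Extend $F_j^*$ to $t<0$ by the constant $(f_j(t_k)+d_j^k)/\omega_k$. Let $\mathcal V_k$ be the sum of the total variations of the extended functions, and put
\[
h_k=\min\Big\{\frac\tau4,\frac1{T\mathcal V_k}\Big\},\qquad F_j^k(t)=\frac1{h_k}\int_{t-h_k}^tF_j^*(s)\,ds .
\]
The functions $F_j^k$ are Lipschitz and satisfy \eqref{eq:F}. The formula
\begin{equation}\label{eq:f}
f_j(t)=-d_j^k+\omega_kF_j^k\big(r_k^{-\sigma}(t-t_k)\big),\qquad t_k\le t\le t_{k+1},
\end{equation}
extends $f_j$ continuously. By uniqueness, this does not change $u$ on $[0,t_k]$.

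After subtracting an affine function of $(t,x)$,
\[
U^k(t,x)=(\omega_kr_k^\sigma)^{-1}u(t_k+r_k^\sigma t,\,z_k+r_kx)
\]
solves \eqref{eq:U} with the kernels $K_j^{r_k}$ and the initial data $U_0^k$. Since $\omega_kr_k^\sigma\eta\rho=\omega_{k+1}r_{k+1}^\sigma$, Proposition \ref{prop:step} gives (a) at stage $k+1$.

It also gives, by \eqref{eq:coarse},
\begin{equation}\label{eq:inc}
|L_\kappa u(t_{k+1},z_{k+1})-L_\kappa u(t_k,z_k)|\le C\omega_kr_k^{\sigma-1}\int|y|\kappa(y)\,dy .
\end{equation}
In particular $|X_i^{k+1}-X_i^k|\le CN\omega_k\rho^{(k-i)(\sigma-1)}$. Summing geometric series, we find that for any two stages $n\le n'$ already reached,
\begin{equation}\label{eq:X}
\sum_{i<n}|X_i^{n'}-X_i^n|\le C\rho^{\sigma-1}N\omega_n .
\end{equation}

It remains to check (b). By \eqref{eq:xi},
\[
e_k=\big(X_k^{k+1}-N\omega_k\Psi(\xi_k)\big)+\sum_{0\le i\le k-m,\ i\equiv k}\big(X_i^{k+1}-X_i^{k-m+1}\big).
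\]
We have $X_k^{k+1}=N\omega_kJU^k(\tau,\xi_k)$. So the first term is at most $\eps_1N\omega_k/2$ in absolute value, by Lemma \ref{lem:grad} and \eqref{eq:c0}. The sum is at most $C\rho^{\sigma-1}N\omega_k$, by \eqref{eq:X} and \eqref{eq:om}. Here $C$ depends only on $\sigma$, so (b) holds at stage $k+1$ if $\rho$ was chosen small.

\emph{Step 3. The modulus of continuity of $f_j$.} From now on constants may depend on all the fixed parameters and on $\omega$. We have
\[
(L_j-A)u(t_k,z_k)=L_{Z_j}u(t_k,z_k)+\sum_{i\equiv j}X_i^k .
\]
The terms with $i\ge k$ sum to $O(\omega_k)$, because $(U_0^k)''$ is bounded on $[-1,1]$. For the remaining terms, apply (b) and \eqref{eq:X} at the largest index $i<k$ with $i\equiv j$. This gives
\[
\sum_{i\equiv j}X_i^k=N\Psi_*\sum_{i<k,\ i\equiv j}\omega_i+O(\omega_k).
\]

Two residue classes interlace and $\omega_i$ is nonincreasing. Hence their sums over any range $k\le i<n$ differ by at most $\omega_k$. Using \eqref{eq:inc} for $\kappa=Z_j$ as well, we obtain
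\begin{equation}\label{eq:d}
|d_j^n-d_j^k|\le C\omega_k\quad\text{for all }n\ge k .
\end{equation}

For $k\ge1$ the constant used to extend $F_j^*$ equals $(d_j^k-d_j^{k-1}+\omega_{k-1}F_j^{k-1}(\tau))/\omega_k$. It is bounded by \eqref{eq:d}. Thus $\mathcal V_k\le C$, and the $F_j^k$ are bounded and Lipschitz uniformly in $k$.

Let $t\in[t_k,t_{k+1}]$ and $t<s<t_\infty:=\lim t_k$. Use the Lipschitz bound if $s\le t_{k+2}$, and \eqref{eq:f} and \eqref{eq:d} otherwise. In both cases
\[
|f_j(s)-f_j(t)|\le C\omega_k\min\{1,r_k^{-\sigma}(s-t)\}.
\]
Slow variation implies that $\omega(r)\le C(r/r')^{1/2}\omega(r')$ for $0<r'\le r\le1$. Therefore
\[
|f_j(s)-f_j(t)|+|s-t|^{1/2}\le C\omega(|s-t|^{1/\sigma}).
\]
In particular, the $f_j$ are bounded and extend continuously to $t_\infty$. By Lemma \ref{lem:basic}, $u$ extends to a bounded function on $[0,t_\infty]\times\bR$ which satisfies \eqref{eq:mod} up to a constant factor.

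\emph{Step 4. The singularity.} Let $z_\infty=\lim z_k$. Since $\rho$ is small, $t_\infty-t_k\le2\tau r_k^\sigma$ and $|z_\infty-z_k|\le Rr_k$. Lemma \ref{lem:grad} thus applies to $U^k$ up to any time before the one corresponding to $t_\infty$. By \eqref{eq:c0} and continuity,
\begin{equation}\label{eq:low}
J_{r_k}u(t_\infty,z_\infty)\ge c_0\omega_kr_k^\sigma\quad\text{for all }k .
\end{equation}
Since $\sum_kr_k^{-\sigma}\phi_{r_k}\le CK_*$ and $\sum_k\omega_k=\infty$, it follows that
\[
\int\big(\delta^2u(t_\infty,z_\infty,y)\big)_+K_*(y)\,dy=\infty .
\]
On the other hand, $\delta^2u\ge-C\min\{y^2,1\}$ everywhere, by Lemma \ref{lem:basic}. Hence $Au(t_\infty,z_\infty)=+\infty$. By Fatou's lemma, $L_0u(t,x)\to+\infty$ as $(t,x)\to(t_\infty,z_\infty)$. The same is then true of $\partial_tu\ge L_0u+f_0$.

\emph{Step 5. The exterior data.} Let $\psi_l\in C_0^\infty(3R_l-1,3R_l+1)$ have integral one. By \eqref{eq:K}, $K_j$ is constant on $[2R_l,4R_l]$, and so
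\[
L_j\psi_l(x)=c_\sigma R_l^{-1-\sigma}(1+\delta_{jl})\quad\text{for }|x|<1 .
\]
This matrix is invertible. Hence there are linear combinations $g_l$ of the $f_j$ such that $\sum_lg_lL_j\psi_l=f_j$ on $(-1,1)$ for all $j$. The function
\[
\hat u(t,x)=u(t,x)+\sum_lg_l(t)\psi_l(x)
\]
equals $u$ for $|x|<1$, and there it solves $\partial_t\hat u=\max_jL_j\hat u$.

Put $r=t_\infty^{1/\sigma}$, which does not depend on $\omega$. We have $|z_\infty|+r<1$ because $r_0$ is small. For small $\eps>0$, the function
\[
-\eps\,\hat u(t_\infty+r^\sigma t,\,z_\infty+rx_1)
\]
satisfies \eqref{eq:mod}, \eqref{eq:main}, and \eqref{eq:blow}, with the kernels obtained from $K_j^r$ by Lemma \ref{lem:lift}. \qed

\section{Equations with measurable coefficients in $t$}\label{s5}

\subsection{The case $\sigma\in(1,2)$}
Here the model equation \eqref{eq:model} can be used directly.

\begin{proof}[Proof of Theorem \ref{thm2}]
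Take $G=J_2$ and $0<\alpha<\min\{\alpha_0,\sigma-1\}$. Fix $\xi\in I$, a small $\rho$, and $\eta=\rho^\alpha$. Start from $U_0^0\in\cU\cap C_0^\infty$. Let $w_k,\theta_k,c_k(t)$ be given by Proposition \ref{prop:model} for $U_0^k$, and put $U_0^{k+1}=\tilde w_k$.

Let $r_k=\rho^k$, $t_0=z_0=0$, $t_{k+1}=t_k+r_{k+1}^\sigma$, and $z_{k+1}=z_k+r_k\xi$. Define
\[
u(t_k+r_k^\sigma t,\,z_k+r_kx)=r_k^{1+\alpha}w_k(t,x)+l_k(x),\qquad0\le t\le\tau .
\]
Here $l_0=0$, and the affine functions $l_k$ are chosen to make $u$ continuous. This is possible by the definition of $\tilde w_k$.

By \eqref{eq:model}, $\partial_tu=\max\{L_1u,L_2u\}$, where
\begin{equation}\label{eq:K12}
K_1=K_*+Nr_k^{-\sigma}\phi_{r_k},\qquad K_2=K_*+Nc_k\big(r_k^{-\sigma}(t-t_k)\big)r_k^{-\sigma}\phi_{2r_k}
\end{equation}
for $t_k\le t<t_k+\theta_kr_k^\sigma$, and $K_1=K_2=K_*$ at all other times. Since $0<c_k(t)\le C$, these kernels belong to $\cK_M$ and satisfy \eqref{eq:smooth} uniformly in $t$.

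By Lemma \ref{lem:basic}, $u$ is bounded and extends continuously to $t_\infty=\lim t_k$. Exactly as in \eqref{eq:low}, Lemma \ref{lem:grad} and \eqref{eq:c0} show that
\[
\inf_k\ r_k^{-1-\alpha}J_{r_k}u(t_\infty,z_\infty)>0,\qquad z_\infty=\lim z_k .
\]
If $u(t_\infty,\cdot)$ were $C^{1,\alpha_0}$ near $z_\infty$, then $J_{r_k}u(t_\infty,z_\infty)$ would be $O(r_k^{1+\alpha_0})$. This is impossible because $\alpha<\alpha_0$. It remains to translate, rescale, change the sign, and apply Lemma \ref{lem:lift}.
\end{proof}

\subsection{The case $\sigma\in(0,1]$}\label{s52}
We return to $\bR^d$. Now $\cM^\pm$ denote the extremal operators over the kernels allowed in \eqref{eq:isaacs}, and $N_0=0$ if $\sigma<1$. We use the H\"older estimate of Schwab and Silvestre \cite[Theorem 1.1 and Section 7]{SS}; see also \cite{CD16a}. It states that if $w$ is bounded and
\begin{equation}\label{eq:pucci}
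\partial_tw-\cM^+w-N_0|Dw|\le E,\qquad\partial_tw-\cM^-w+N_0|Dw|\ge-E
\end{equation}
in $Q_1$ in the viscosity sense, then
\begin{equation}\label{eq:KS}
[w]^x_{\alpha;Q_{1/2}}\le C\big(\|w\|_{L_\infty((-1,0)\times\bR^d)}+E\big).
\end{equation}
Here $\alpha\in(0,\sigma)$ and $C$ depend only on $d,\sigma,\lambda,\Lambda,N_0$. Our functions $w$ are globally Lipschitz in $t$ and $C^{\sigma+\eps}$ in $x$. The spatial terms in \eqref{eq:pucci} are then continuous, so inequalities valid for a.e.\ $t$ hold in the viscosity sense.

\begin{lemma}\label{lem:growth}
Let such a function $w$ be bounded and satisfy \eqref{eq:pucci} in $(-1,0]\times\bR^d$. If $|w(-1,x)-c|\le B\jx^{\alpha/2}$ for a constant $c$, then $[w]^x_{\alpha;Q_{1/2}}\le C(B+E)$.
\end{lemma}
\begin{proof}
The maximum principle gives $|w-c|\le B\jx^{\alpha/2}+(CB+E)(t+1)$. Multiply $w-c$ by a cutoff function equal to $1$ on $B_2$. The product satisfies \eqref{eq:pucci} in $Q_1$ with $C(B+E)$ in place of $E$, and \eqref{eq:KS} applies.
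\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Step 1. Localization.} Put $B=\|u\|_{L_\infty}+N_f$. By a cutoff, \eqref{eq:KS}, and a covering argument, $[u]^x_{\alpha;Q_{7/8}}\le CB$.

Let $\zeta\ge0$ be smooth, equal to $1$ in $Q_{1/2}$, and zero outside $Q_{3/4}$ for $t\le0$. Redefine $a,b,f$ for $|x|>7/8$ by composing with the projection onto $\overline{B}_{7/8}$. This preserves \eqref{eq:dini}. Multiplication by $\zeta$ commutes with $\inf\sup$, so $v=\zeta u$ solves \eqref{eq:isaacs} in $(-1,0]\times\bR^d$ with $f$ replaced by
\begin{gather*}
F=\zeta f+u(\partial_t\zeta-b\cdot D\zeta-L\zeta)-\int\Gamma(x,y)K\,dy,\\
\Gamma(x,y)=\big(\zeta(x+y)-\zeta(x)\big)\big(u(x+y)-u(x)\big).
\end{gather*}

We have $|\Gamma|\le CB\min\{|y|^{1+\alpha},1\}$. Let $|x-x'|\le r\le1/32$. The difference $|\Gamma(x,y)-\Gamma(x',y)|$ is at most $CB|y|\min\{|y|,r\}^\alpha$ for $|y|\le1/32$, and at most $C(\omega_u(r)+Br)$ for all $y$. Consequently $|F|\le CB$, and $F$ has the modulus of continuity in $x$
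\[
\omega_F(r)=C\big(\omega_f(r)+\omega_u(r)\big)+CB\big(\omega_a(r)+\omega_b(r)+r^{\alpha/2}\big),\qquad r\le1/32 .
\]
We extend $v$ by zero to $t\le-1$.

\emph{Step 2. Second differences.} Define
\[
\mu(r)=\sup_{t,\,x,\,|y|\le r}|\delta^2v(t,x,y)|,\qquad s_k=2^{k\sigma}\mu(2^{-k}),\qquad S=\|v\|_{L_\infty}+\sum_{k\in\mathbb Z}s_k .
\]
Then $S<\infty$, because $v$ is bounded and $C^{\sigma+\eps}$ in $x$. We shall use the identity
\begin{equation}\label{eq:id}
v(x+h)-v(x)=2^{-n}\big(v(x+2^nh)-v(x)\big)-\sum_{j=0}^{n-1}2^{-j-1}\delta^2v(x+2^jh,2^jh).
\end{equation}

If $\sigma<1$, letting $n\to\infty$ gives $\sum_k2^{k\sigma}\sup_{t,x,|h|\le2^{-k}}|v(x+h)-v(x)|\le CS$.

If $\sigma=1$, \eqref{eq:id} gives $|Dv|\le CS$. In this case let $v_r$ be an even mollification of $v$ at scale $r$. Then $|v-v_r|+r^2|D^2v_r|\le C\mu(r)$, and so
\[
|v(x+y)-v(x)-y\cdot Dv_r(x)|\le C\mu(r)\quad\text{for }|y|\le2r .
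\]
By the cancellation condition, linear terms do not contribute to integrals over $B_{2r}\setminus B_r$.

In either case we sum over dyadic annuli and obtain
\begin{equation}\label{eq:LS}
[v]^x_\sigma+|Lv|+|b\cdot Dv|\le CS .
\end{equation}
In the same way, if the point at which $a$ and $b$ are evaluated moves by at most $r$, then $Lv+b\cdot Dv$ changes by at most $C(\omega_a(r)+\omega_b(r))S$.

\emph{Step 3. The estimate at one scale.} Let $|h|\le r\le1/32$ and $w=v(t,x+h)-v(t,x)$. By Steps 1 and 2, $w$ satisfies \eqref{eq:pucci} in $(-\infty,0]\times\bR^d$ with
\[
E=E(r)=\omega_F(r)+C\big(\omega_a(r)+\omega_b(r)\big)S .
\]

For any $y$ and $z$, with $\bar x=x+(y+z)/2$,
\begin{equation}\label{eq:mixed}
v(x+y+z)-v(x+y)-v(x+z)+v(x)=\delta^2v\big(\bar x,\tfrac{y+z}2\big)-\delta^2v\big(\bar x,\tfrac{y-z}2\big).
\end{equation}
Let $n\ge0$ be the least integer with $|y|\le2^nr$. Apply \eqref{eq:id} at $x$ and at $x+y$, and \eqref{eq:mixed} with $z=2^nh$. We get
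\[
|w(t,x+y)-w(t,x)|\le2\sum_{j=0}^n2^{-j}\mu(2^jr)\le C\bar\mu(r)\Big(1+\frac{|y|}r\Big)^{\alpha/2},
\]
where $\bar\mu(r)=\sum_{j\ge0}2^{-j(1+\alpha/2)}\mu(2^jr)$.

For $\ell\ge4$, apply Lemma \ref{lem:growth} at scale $\ell r$ around an arbitrary point. Since $\delta^2v(t,x,h)=w(t,x)-w(t,x-h)$, this yields
\[
\mu(r)\le C\ell^{-\alpha/2}\bar\mu(r)+C\ell^\sigma r^\sigma E(r).
\]

\emph{Step 4. Summation.} Because $\sigma\le1$,
\[
\sum_k2^{k\sigma}\bar\mu(2^{-k})=\sum_{j\ge0}2^{-j(1+\alpha/2-\sigma)}\sum_ks_{k-j}\le CS .
\]
Hence, for $k_0\ge5$,
\[
\sum_{k\ge k_0}s_k\le C\ell^{-\alpha/2}S+C\ell^\sigma\sum_{k\ge k_0}\Big(\omega_F(2^{-k})+\big(\omega_a(2^{-k})+\omega_b(2^{-k})\big)S\Big).
\]
Choose first $\ell$ and then $k_0$ so that the total coefficient of $S$ is at most $1/2$. The terms $s_k$ with $k<k_0$ sum to at most $C2^{k_0\sigma}\|v\|_{L_\infty}$. So $S$ is bounded by the right-hand side of \eqref{eq:est}. Now \eqref{eq:est} follows from \eqref{eq:LS} and the equation for $v$.

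Finally, let $\sigma=1$ and $|x-x'|\le2^{-n}$. Then \eqref{eq:id} and \eqref{eq:mixed} give $|Dv(t,x)-Dv(t,x')|\le C\sum_{k\ge n}s_k$, which tends to zero as $n\to\infty$.
\end{proof}

\end{document}
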